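\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Surv}{\mathsf{Surv}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Almost sure limits and oscillations\\ in a two-type host-parasite model}
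\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the host-parasite model of Alsmeyer and Gr\"ottrup, in which dividing cells of type $\sA$ mutate irreversibly into cells of type $\sB$. We determine the growth rate of the number of contaminated $\sB$-cells, which may exceed the rates of both types in isolation, and decide outside a borderline case whether these cells prevail. We give sharp conditions for the proportion of contaminated cells with $k$ parasites to vanish, and for its convergence to the Yaglom law among prevailing $\sB$-cells. All limits hold almost surely. They require only finite means, except for an $L\log L$ condition when all offspring means of a type coincide. Convergence does not extend to all parameters: in the weakly subcritical regime with a non-centered lattice and finite variances, the proportions almost surely have no limit. In Bansaye's one-type model they therefore converge on the boundary of the domain that he left open, but not in its interior.
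\end{abstract}

\section{Introduction}

\textsc{Kimmel} \cite{Kimmel} described the infection of dividing cells by two nested branching mechanisms, one for the cells and one for their parasites. For a discrete-time version, \textsc{Bansaye} \cite{Ban} proved that the proportion of contaminated cells with $k$ parasites converges in probability in two of the three regimes in which the infection can persist. He asked what happens in the third, his domain $D_4$, and whether the convergence is almost sure.

\textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG} added a second cell type. Their main results \cite[Theorems 6 and 7]{AG} assume that parasites multiply supercritically along a random line of $\sB$-cells or of $\sA$-cells. Contaminated $\sB$-cells then prevail, and the proportions considered there converge in probability, either to zero or, under a second moment condition and a comparison of mean growth rates, to a Yaglom law. Their later work \cite{AG2} (see also \cite{Gro}) gives the growth rate of the number of contaminated cells and a Kesten--Stigum theorem for a general one-type model, which covers each type in isolation.

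Here we drop the supercriticality assumptions, replace the sufficient conditions of \cite{AG} by sharp ones, and obtain almost sure convergence. We also find new regimes, in one of which the proportions do not converge at all. This answers Bansaye's two questions on the proportions in the case of survival.

Strong laws for branching processes with infinitely many types usually start from precise asymptotics of the mean, see \cite{BBC} for the recurrent case and \cite{JS,LS} for cases with a polynomial correction. Our convergence proofs need only exponential growth rates. These are turned into ratio limits by an exchange of patterns, an idea taken from \textsc{Kesten}'s work on self-avoiding walks \cite{Kesten} and related to \cite{KO}. The enhanced growth of $\sB$-cells is an analogue of anomalous spreading in reducible branching random walks, see \textsc{Biggins} \cite{Big}. Periodic terms are familiar from the quasi-stationary laws of Galton--Watson processes \cite{Mai}.

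\medskip
We turn to the model. The cells of generation $n$ are labeled by $\{0,1\}^n$. Cell $v$ has type $T_v\in\{\sA,\sB\}$ and holds $Z_v$ parasites, and the ancestor is an $\sA$-cell with one parasite. The daughters $v0,v1$ of an $\sA$-cell have types $\mathsf s\in\{\sA\sA,\sA\sB,\sB\sB\}$ with probability $p_{\mathsf s}$. Given $\mathsf s$, each parasite of $v$ sends offspring into them according to an independent copy of $(X^{(0)}(\sA,\mathsf s),X^{(1)}(\sA,\mathsf s))$. A $\sB$-cell has two $\sB$-daughters, and the corresponding vector is $(X^{(0)}(\sB),X^{(1)}(\sB))$. Different cells act independently. The means $\mu_{i,\sA}(\mathsf s)$ and $\mu_{i,\sB}$ of these variables are finite.

Let $\G_n^*(\st)$ be the set of $\st$-cells of generation $n$ with $Z_v>0$, and put
\[
N_n(\st)=\#\G_n^*(\st),\qquad \cZ_n(\st)=\sum_{v\in\G_n^*(\st)}Z_v,\qquad
F_k(n,\st)=\frac{\#\{v\in\G_n^*(\st):Z_v=k\}}{N_n(\st)},
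\]
and $N_n=N_n(\sA)+N_n(\sB)$. We keep the standing assumptions of \cite{AG}:
\begin{gather}
p_{\sA\sA}<1,\qquad \Prob\big(\max_i X^{(i)}(\sA,\sA\sA)\ge2\big)>0,\qquad \Prob\big(\max_i X^{(i)}(\sB)\ge2\big)>0,\tag{SA1}\\
\mu_{i,\sA}(\sA\sA)>0\ \text{ and }\ \mu_{i,\sB}>0\ \text{ for }i=0,1,\qquad \E N_1(\sB)>0,\tag{SA2}\\
\Prob(\cZ_n(\sA)\to\infty)>0.\tag{SA3}
\end{gather}
Let $\Surv(\sA)$ be the event that $\cZ_n(\sA)>0$ for all $n$, and $\Prob^*=\Prob(\cdot\,|\Surv(\sA))$. We write $\Prob_{z,\st}$ if the ancestor is a $\st$-cell with $z$ parasites, and $\cF_n=\sigma(T_v,Z_v:|v|\le n)$.

A way of passing from a mother to one daughter is called a \emph{letter}. A letter $i$ has a weight $p_i$ and an offspring variable $X_i$ with mean $m_i$. There are three alphabets:
\begin{center}
\begin{tabular}{ll}
$\cI_\sA$: & $X^{(0)}(\sA,\sA\sA)$ and $X^{(1)}(\sA,\sA\sA)$ with weight $p_{\sA\sA}$ each, $X^{(0)}(\sA,\sA\sB)$ with weight $p_{\sA\sB}$;\\
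$\cI_\sC$: & $X^{(0)}(\sA,\sB\sB)$ and $X^{(1)}(\sA,\sB\sB)$ with weight $p_{\sB\sB}$ each, $X^{(1)}(\sA,\sA\sB)$ with weight $p_{\sA\sB}$;\\
$\cI_\sB$: & $X^{(0)}(\sB)$ and $X^{(1)}(\sB)$ with weight $1$ each.
\end{tabular}
\end{center}
Letters with $p_im_i=0$ are deleted. Define
\[
a(s)=\sum_{i\in\cI_\sA}p_im_i^s,\qquad b(s)=\mu_{0,\sB}^s+\mu_{1,\sB}^s,\qquad \mu_\sB=b(1).
\]
Let $\alpha$ and $\beta$ be the smallest minimizers of $a$ and $b$ on $[0,1]$, and put $\rho_\sA=a(\alpha)<2$ and $\rho_\sB=b(\beta)$. By \cite[Theorem 4]{AG}, (SA3) means that either $p_{\sA\sA}>0$ and $\rho_\sA>1$, or $p_{\sA\sB}=1$ and $\mu_{0,\sA}(\sA\sB)>1$.

Drawing the letters of $\cI_\sA$ independently with probabilities proportional to their weights gives the branching process in random environment (BPRE) along a random $\sA$-cell line. It is critical or supercritical if $\alpha=0$, weakly subcritical if $0<\alpha<1$, and intermediately or strongly subcritical if $\alpha=1$. The same applies to $\sB$ and $\beta$.

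\medskip
Section \ref{sec:basic} provides the growth rates and a deterministic ratio limit theorem. The main results, and the cases they leave open, are stated in Section \ref{sec:main}. Their proofs are in Section \ref{sec:proofs}, which is followed by a glossary. The positive constants $c,C$ may change from line to line, and terms $o(n)$ may be random.

\section{Basic Results}\label{sec:basic}

\subsection{Words and generating functions}

Let $\cC$ be the cone of nonnegative, nondecreasing, concave functions on $(0,1]$. It contains $h_i(x)=1-\E(1-x)^{X_i}$, and
\begin{equation}\label{conc}
\Phi(x')\ge\min(1,x'/x)\,\Phi(x)\qquad\text{for }\Phi\in\cC.
\end{equation}
For a word $w=w_1\dots w_n$ with prefixes $w|k$, let $p_w=\prod_j p_{w_j}$, $m_w=\prod_j m_{w_j}$ and $h_w=h_{w_1}\circ\dots\circ h_{w_n}$. Then
\begin{equation}\label{hup}
h_w(x)\le xm_w\quad\text{and}\quad h_w(x)\le\min_{0\le k\le n}m_{w|k}.
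\end{equation}
Each alphabet defines an operator $M\Phi=\sum_ip_i\,\Phi\circ h_i$ on $\cC$, denoted by $M_\sA$, $M_\sB$ or $M_\sC$. In statements about a single type $\st$ we drop the index and write $g$ for $a$ or $b$. For $0\le s\le1$,
\begin{equation}\label{Mup}
\Phi(x)\le Kx^s\ \text{ for all }x\quad\Longrightarrow\quad M\Phi(x)\le g(s)Kx^s\ \text{ for all }x.
\end{equation}
We describe generation $n$ by
\[
\Phi_n^\st(x)=\sum_{v\in\G_n^*(\st)}\big(1-(1-x)^{Z_v}\big),\qquad D_n(s,\st)=\sum_{v\in\G_n^*(\st)}Z_v^s .
\]
Thus $\Phi_n^\st(1)=N_n(\st)$, $\Phi_n^\st(x)\le x^sD_n(s,\st)$, and $1-\Phi_n^\st(x)/N_n(\st)=\sum_kF_k(n,\st)(1-x)^k$. Moreover,
\begin{equation}\label{mean}
\E(\Phi^\sA_{n+r}|\cF_n)=M_\sA^r\Phi_n^\sA,\qquad
\E(\Phi^\sB_{n+r}|\cF_n)=M_\sB^r\Phi_n^\sB+\sum_{j=0}^{r-1}M_\sB^jM_\sC M_\sA^{r-1-j}\Phi_n^\sA .
\end{equation}
Under $Q_s$, let the letters of a word be iid with probabilities $p_im_i^s/g(s)$. Put $\lambda(s)=g'(s)/g(s)$, which is the $Q_s$-mean of $\log m_i$, and $H(s)=\log g(s)-s\lambda(s)$.

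\begin{Lemma}\label{L:words}
Let $s\in[0,1]$, $\delta>0$, $\lambda=\lambda(s)$ and $H=H(s)$. For large $R$, the words $w$ of length $R$ with $m_w\ge e^{R(\lambda-\delta)}$ and $h_w(1)\ge e^{R(\min(\lambda,0)-\delta)}$ have total weight at least $e^{R(H-\delta)}$. In particular, $(M^R\id(1))^{1/R}\to\min_{[0,1]}g$.
\end{Lemma}

\begin{proof}
Choose $x_0\in(0,1)$ with $h_i(x)\ge e^{-\delta/3}m_i\min(x,x_0)$ for all $i$ and $x$. By induction, $h_w(1)\ge x_0e^{-\delta R/3}\min_km_{w|k}$. With $Q_s$-probability tending to one, $|\log m_{w|k}-k\lambda|\le\delta R/3$ for all $k\le R$. Such words satisfy both inequalities, and $p_w=Q_s(w)g(s)^Rm_w^{-s}\ge Q_s(w)e^{R(H-\delta/3)}$. At a minimizer $s$ of $g$ we have $H+\min(\lambda,0)=\log g(s)$. This bounds $M^R\id(1)=\sum p_wh_w(1)$ from below, and \eqref{Mup} bounds it from above.
\end{proof}

\subsection{Growth of $N_n(\sA)$ and $N_n(\sB)$}

The mean growth rate $a(s)$ can be due to cells that almost surely never appear. The relevant function is
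\[
\bar a(s)=\inf_{0<u\le1}a(u)^{\max(1,s/u)},\qquad 0\le s\le1 .
\]
If $p_{\sA\sA}=0$, then $\bar a=a$, and we put $s_c=0$. Otherwise let $s_c=\sup\{s\le1:H_\sA(s)>0\}$. Since $H_\sA$ is nonincreasing and $(s^{-1}\log a(s))'=-s^{-2}H_\sA(s)$, the function $\bar a$ equals $\rho_\sA$ on $[0,\alpha]$, $a$ on $[\alpha,s_c]$, and $a(s_c)^{s/s_c}$ on $[s_c,1]$. It is continuous and nondecreasing, with $\bar a(0)<2=b(0)$. We may therefore define
\begin{equation}\label{rho}
\sigma=\max\{s\in[0,\beta]:\bar a(s)\le b(s)\},\qquad \rho=b(\sigma)=\min_{0\le s\le1}\max(\bar a(s),b(s)).
\end{equation}
Then $\rho\ge\max(\rho_\sA,\rho_\sB)$ and $\rho>1$, and $\sigma=0$ iff $\beta=0$.

Call a $\sB$-cell with an $\sA$-mother a \emph{founder}. Let $I_n(s)$ be the sum of $Z_v^s$ over the contaminated founders of generation $n$. Let $\cH$ be the $\sigma$-field generated by all types and by the parasite numbers of all $\sA$-cells and founders. The first limit in the next theorem is known \cite[Theorem 2.2]{AG2}.

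\begin{Theorem}\label{T:growth}
$\Prob^*$-a.s., $N_n(\sA)^{1/n}\to\rho_\sA$ and $N_n(\sB)^{1/n}\to\rho$. For each $s\in[0,1]$, a.s.,
\begin{equation}\label{Dup}
D_n(s,\sA)+I_n(s)\le\bar a(s)^ne^{o(n)},\qquad D_n(s,\sB)\le\max(\bar a(s),b(s))^ne^{o(n)}.
\end{equation}
\end{Theorem}

It can happen that $\rho>\max(\rho_\sA,\rho_\sB)$. If $a(s)=\frac32\cdot2^s$ and $b(s)=2(\frac34)^s$, then $\rho_\sA=\rho_\sB=\frac32$ but $\rho\approx1.84$. Parasites first accumulate in $\sA$-cells and are then spread over many $\sB$-cells.

\begin{proof}
\textsc{Step 1.} For $0<u\le1$, Jensen's inequality gives $\E(D_n(u,\sA)+I_n(u))\le Ca(u)^n$. By Markov's inequality and the Borel--Cantelli lemma, the sum is a.s.\ $O(n^2a(u)^n)$. Since $\sum z_v^s\le(\sum z_v^u)^{\max(1,s/u)}$ for positive integers $z_v$, the first bound in \eqref{Dup} follows. The second follows in the same way from $\E(D_n(s,\sB)|\cH)\le\sum_{j\le n}I_j(s)b(s)^{n-j}$. Taking $s=\alpha$ and $s=\sigma$ gives the upper bounds for the two limits.

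\textsc{Step 2.} We record two tools. Let $y>1$, and suppose that, given the past, $K_{i+1}$ is at least a sum of $K_i$ independent variables with values in $[0,2^R]$ and means at least $2y$. By boundedness and Chebyshev's inequality, $K_{i+1}\ge yK_i$ has conditional probability at least $\max(y2^{-R},1-4^R/K_i)$. Hence, for $K_0\ge1$,
\begin{equation}\label{blocks}
\Prob(K_i\ge y^iK_0\text{ for all }i\,|\,K_0)\ge\max(c,1-C/K_0).
\end{equation}
Next, by L\'evy's zero-one law, an event holds $\Prob^*$-a.s.\ if its probability given $\cF_n$ is at least some fixed $c>0$ on $\{N_n(\sA)>0\}$ for all $n$. As additional parasites can only increase the parasite numbers of descendants, it suffices below to check this for a cell with one parasite.

\textsc{Step 3.} Let $1<y<\rho_\st$. By Lemma \ref{L:words}, for large $R$ a contaminated $\st$-cell has on average at least $2y^R$ contaminated $\st$-descendants $R$ generations later. The number of such descendants at most doubles in each generation. Step 2 thus gives $\liminf N_n(\st)^{1/n}\ge\rho_\st$ $\Prob^*$-a.s.\ whenever $\rho_\st>1$. If $\rho_\sA=1$, then $N_n(\sA)=1$ on $\Surv(\sA)$. If $\rho_\sA>1$, then (SA2), Chebyshev's inequality and Borel--Cantelli give $N_{n+1}(\sB)\ge cN_n(\sA)$ eventually. This settles the case $\rho=\max(\rho_\sA,\rho_\sB)$.

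\textsc{Step 4.} Let $\rho>\max(\rho_\sA,\rho_\sB)$, so that $\alpha<\sigma<\beta$ and $\bar a(\sigma)=\rho$. Lemma \ref{L:words} and the weak law of large numbers give the following, for any $\st,s,\delta$ and suitable $R,z_0$. A $\st$-cell with $z\ge z_0$ parasites has, $R$ generations later, on average at least $2e^{R(H(s)-\delta)}$ descendants of type $\st$ with at least $ze^{R(\lambda(s)-\delta)}$ parasites each.

If $p_{\sA\sA}>0$, pick $u\in(\alpha,\min(\sigma,s_c))$ and put $\lambda_1=\lambda_\sA(u)>0$ and $H_1=H_\sA(u)>0$. Some letter of $\cI_\sA$ has $m_i>1$, so an $\sA$-cell with at least $z_0$ parasites appears with positive probability. By Step 2, $\Prob^*$-a.s.\ there is a sequence of generations $j$ with bounded gaps that contain at least $e^{j(H_1-2\delta)}$ $\sA$-cells with at least $e^{j(\lambda_1-2\delta)}$ parasites each. By Chebyshev and Borel--Cantelli, eventually a fixed fraction of them have a $\sB$-daughter with at least $e^{j(\lambda_1-3\delta)}$ parasites.

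If $p_{\sA\sA}=0$, put $\lambda_1=\log\mu_{0,\sA}(\sA\sB)$ and $H_1=0$. Then $\cZ_j(\sA)$ is a Galton--Watson process, and $\cZ_j(\sA)^{1/j}\to e^{\lambda_1}$ on $\Surv(\sA)$. For any letter, $z$ parasites send fewer than $cz$ offspring into the daughter with probability at most $e^{-cz}$. So for large $j$, all $2^{\lfloor\delta j\rfloor}$ descendants of the founder of generation $j$, taken $\lfloor\delta j\rfloor$ generations later, hold at least $e^{j(\lambda_1-O(\delta))}$ parasites.

In both cases, along generations $j$ with bounded gaps there are exponentially many, and at least $e^{j(H_1-O(\delta))}$, $\sB$-cells with at least $e^{j(\lambda_1-O(\delta))}$ parasites each. Put $\lambda_2=\lambda_\sB(\sigma)<0$ and $H_2=\log\rho-\sigma\lambda_2>0$. Apply \eqref{blocks} to these cells, with $s=\sigma$, for $\tau j$ generations. Here $\tau=\lambda_1/|\lambda_2|-O(\delta)$ is chosen so that the parasite thresholds stay above $z_0$. The failure probabilities are summable in $j$. Since $N_{n+1}\le2N_n$, letting $\delta\to0$ gives, with $\tau=\lambda_1/|\lambda_2|$,
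\[
\liminf\frac{\log N_n}{n}\ge\frac{H_1+\tau H_2}{1+\tau}=\frac{H_1+\sigma\lambda_1+\tau\log\rho}{1+\tau}.
\]
Finally, $H_1+\sigma\lambda_1$ tends to $\log\bar a(\sigma)=\log\rho$ as $u\uparrow\min(\sigma,s_c)$, and equals it if $p_{\sA\sA}=0$. As $\rho>\rho_\sA$, the $\sA$-cells are negligible in $N_n$.
\end{proof}

\subsection{A ratio limit theorem}

This subsection is deterministic. Fix one of the alphabets $\cI_\sA,\cI_\sB$, let $\theta\in[0,1]$ and $\Lambda=g(\theta)$. Let $\ell$ be any of the numbers $\log m_i$, and let $\LL$ be the additive group generated by their differences. The values of $\log(m_{w'}/m_w)$ for nonempty words with $|w'|-|w|=r$ form the set $r\ell+\LL$.

\begin{Lemma}\label{L:exchange}
Let $w,w'$ be nonempty words, $\xi\in(0,1]$ and $\delta\in(0,1)$. Put $r=|w'|-|w|$, $\kappa=m_{w'}/m_w$ and $\chi=\kappa^{-\theta}\min(1,\xi\kappa)$. There is $c>0$ such that, for all large $l$ and all $\Phi\in\cC$ with $\Phi(y)\le Ky^\theta$ on $(0,1]$,
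\[
\Lambda^{-r}M^{l+r}\Phi(\xi x)\ \ge\ (1-\delta)\,\chi\,\big(M^l\Phi(x)-Kx^\theta\Lambda^le^{-cl}\big).
\]
This holds for all $x\le e^{-C_1l}$, where $C_1=1+\max_i\log^+m_i$, and for all $x\le1$ if $g'(\theta)\le0$.
\end{Lemma}

\begin{proof}
Write $q_W=Q_\theta(W)$ and $f(W,y)=m_W^{-\theta}\Phi(h_W(y))\le Ky^\theta$, so that
\[
\Lambda^{-l}M^l\Phi(y)=\sum_{|W|=l}q_Wf(W,y).
\]
Choose $x_0$ with $h_{w'}(y)\ge(1-\delta)m_{w'}y$ for $y\le x_0$. Call a factorization $W=UwV$ \emph{admissible} if $h_V(x)\le x_0$. In that case $h_{w'V}(\xi x)\ge(1-\delta)\xi\kappa\,h_{wV}(x)$, and \eqref{conc}, applied to $\Phi\circ h_U$, gives
\begin{equation}\label{swap}
f(Uw'V,\xi x)\ge(1-\delta)\chi f(UwV,x).
\end{equation}
Call a word of length $l$ \emph{typical} if it has at least $(1-\delta)lq_w$ admissible factorizations and at most $(1+\delta/2)lq_{w'}$ occurrences of $w'$.

We claim that the other words have $Q_\theta$-probability at most $e^{-cl}$, uniformly in $x$. The number of occurrences of words from a fixed finite set is exponentially concentrated, by the bounded differences inequality. If $x\le e^{-C_1l}$, all factorizations are admissible by \eqref{hup}, and the claim follows. If $g'(\theta)\le0$, then $h_V(1)\to0$ in $Q_\theta$-probability as $|V|\to\infty$. Indeed, this follows from \eqref{hup} unless all $m_i=1$. In that case $h_i\le\id$ for all $i$, with strict inequality on $(0,1]$ for some $i$ by (SA1), and the iterates of this $h_i$ tend to $0$. Choose $R$ such that the words $V_0$ of length $R$ with $h_{V_0}(1)\le x_0$ have probability at least $1-\delta/2$. Each occurrence of such a word $wV_0$ gives an admissible factorization, which proves the claim.

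Now sum over all pairs $(U,V)$ such that $UwV$ is an admissible factorization of a typical word. For large $l$, each word $Uw'V$ obtained in this way contains at most $(1+\delta)lq_{w'}$ occurrences of $w'$, and so arises from at most that many pairs. By \eqref{swap},
\[
(1-\delta)^2\chi\,lq_w\sum_{W\text{ typical}}q_Wf(W,x)\le\frac{q_w}{q_{w'}}\sum_{(U,V)}q_{Uw'V}f(Uw'V,\xi x)\le(1+\delta)\,lq_w\,\Lambda^{-l-r}M^{l+r}\Phi(\xi x).
\]
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

Call a sequence $(\Phi_n)$ in $\cC$ \emph{$\theta$-regular} if, for some $\eps\in(0,1)$,
\begin{gather}
\sup_xx^{-\theta}\Phi_n(x)\le\Lambda^ne^{o(n)}\quad\text{and}\quad\Phi_n(1)\ge\Lambda^ne^{-o(n)},\tag{R1}\\
M^r\Phi_n(x)\sim\Phi_{n+r}(x)\quad\text{for each $x$, uniformly in }0\le r\le\eps n.\tag{R2}
\end{gather}

\begin{Proposition}\label{P:ratio}
Let $(\Phi_n)$ be $\theta$-regular and $g'(\theta)\le0$. For $r\in\Z$, $\log\kappa\in r\ell+\LL$ and $\xi,x\in(0,1]$,
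\begin{equation}\label{ratio}
\liminf_{n\to\infty}\frac{\Phi_{n+r}(\xi x)}{\Lambda^r\Phi_n(x)}\ge\kappa^{-\theta}\min(1,\xi\kappa).
\end{equation}
For every positive $d\in\LL$ we therefore have
\begin{equation}\tag{$E_d$}
\liminf_{n\to\infty}\frac{\Phi_{n+r}(\xi x)}{\Lambda^r\Phi_n(x)}\ge e^{-d}\xi^\theta\qquad\text{for all }r\in\Z\text{ and }\xi,x\in(0,1].
\end{equation}
Moreover, $(E_0)$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\LL$ is dense;
\item $\theta=1$ and $\LL\ne\{0\}$;
\item $\theta=1$, $\LL=\{0\}$, and $\limsup_n\Phi_{n+1}(x)/\Phi_n(x)\le\Lambda$ for all $x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{L:exchange} to $\Phi_{n-l}$ with $l=\lfloor\eps n/3\rfloor$. By (R1) the error term is $o(\Phi_n(x))$, so (R2) gives \eqref{ratio}. For $(E_d)$, choose $\kappa$ with $1\le\xi\kappa\le e^d$. In case (i), $d$ is arbitrarily small. In case (ii), choose $\kappa\le1$. In case (iii), \eqref{ratio} with $r=1$ and $\kappa=e^\ell\le1$ gives $\Phi_{n+1}(x)/\Phi_n(x)\to\Lambda$, and \eqref{conc} supplies the factor $\xi$.
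\end{proof}

For the rest of this subsection, let $\theta$ be positive and not larger than the smallest minimizer of $g$ on $[0,1]$. Then $g'<0$ on $[0,\theta)$, and some $m_i$ is less than $1$.

\begin{Lemma}\label{L:unique}
There is at most one $\phi\in\cC$ with $\phi(1)=1$ and $M\phi=\Lambda\phi$ for which $x^{-\theta}\phi(x)$ is nonincreasing. It is regularly varying at $0$ with index $\theta$.
\end{Lemma}

\begin{proof}
By \eqref{conc}, the functions $y\mapsto\phi(yx)/\phi(x)$ have locally uniform subsequential limits $\psi$ on $(0,\infty)$ as $x\to0$. Each satisfies $\sum_ip_i\psi(m_iy)=\Lambda\psi(y)$. So $f(u)=e^{-\theta u}\psi(e^u)$ is nonincreasing, and $f(u+S_n)$ is a nonnegative martingale, where $S_n=\log m_{W|n}$ under $Q_\theta$. As $\liminf S_n=-\infty$, optional stopping and Fatou's lemma give $f(u)\ge f(u')$ for all $u'<u$. Thus $f$ is constant and $\psi(y)=y^\theta$.

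If $\phi_1,\phi_2$ are two solutions, then $J=\phi_1/\phi_2$ is slowly varying at $0$. It is harmonic for the Markov chain that moves from $x$ to $h_i(x)$ with probability $p_i\phi_2(h_i(x))/(\Lambda\phi_2(x))$. Since some $m_i<1$, this chain a.s.\ enters $(0,y]$ for every $y>0$. From above, it enters at a point of $[cy,y]$, where $c=\min_ih_i(1)$. By optional stopping, $J(x)$ is an average of values of $J$ on $[cy,y]$. Hence $J(x)/J(y)\to1$ as $y\to0$, for each $x$, and $J\equiv1$.
\end{proof}

\begin{Proposition}\label{P:limit}
Let $(\Phi_n)$ be $\theta$-regular and satisfy $(E_d)$ for some $d\ge0$.
\begin{enumerate}[(a)]
\item For $\delta>0$ and $s<\theta$ there is $C$ such that, for all large $n$,
\begin{align}
C^{-1}e^{-\delta r}\le\Lambda^{-r}\Phi_{n+r}(1)/\Phi_n(1)&\le Ce^{\delta r}&&(r\ge0),\label{twosided}\\
M^j\Phi_n(x)&\le Cx^s\Phi_{n+j}(1)&&(0\le j\le\eps n/2,\ 0<x\le1).\label{tail}
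\end{align}
\item If $d=0$, then $\Phi_{n+1}(1)/\Phi_n(1)\to\Lambda$, the function $\phi$ of Lemma \ref{L:unique} exists, and $\Phi_n/\Phi_n(1)\to\phi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Fix $r_0>d/\delta$. Then \eqref{twosided} follows by iterating $(E_d)$ with $r=\pm r_0$ and using it once more for the remainder. For \eqref{tail}, pick $u\in(s,\theta)$ and put $\lambda=|\lambda(u)|>0$, so that $H(u)\ge\log\Lambda+u\lambda$. Take $\delta$ so small that $u\lambda-2\delta\ge s(\lambda+\delta)$, and let $\Psi=M^j\Phi_n$. For $R_0\le R\le\eps n/2$, Lemma \ref{L:words}, (R2) and \eqref{twosided} give
\[
e^{R(H(u)-\delta)}\Psi(e^{-R(\lambda+\delta)})\le M^R\Psi(1)\le C\Lambda^Re^{\delta R}\Phi_{n+j}(1).
\]
By monotonicity this proves \eqref{tail} for $x\ge e^{-cn}$. For smaller $x$, (R1) and \eqref{Mup} give $\Psi(x)\le x^\theta\Lambda^{n+j}e^{o(n)}\le x^s\Phi_{n+j}(1)$.

(b) By $(E_0)$ with $r=\pm1$, $\Phi_{n+1}(x)/\Phi_n(x)\to\Lambda$. The sequence $\Phi_n/\Phi_n(1)$ is relatively compact by \eqref{conc}. Each limit point satisfies $M\phi=\Lambda\phi$ by (R2), and $\phi(\xi x)\ge\xi^\theta\phi(x)$ by $(E_0)$. Lemma \ref{L:unique} identifies it.
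\end{proof}

We denote this function by $\phi^{\st,\theta}$. Since $\phi^{\st,\theta}(0+)=0$, the continuity theorem shows in all our applications that $1-\phi^{\st,\theta}(x)=\sum_k\pi_k^{\st,\theta}(1-x)^k$ for a law $\pi^{\st,\theta}$ on $\{1,2,\dots\}$. This law is quasi-stationary for the BPRE along a random $\st$-cell line.

If $\theta$ is the minimizer of $g$, then $(M^n\id)$ is $\theta$-regular by Lemma \ref{L:words}. If $\theta=1$, it also satisfies $M^{n+1}\id\le\Lambda M^n\id$. So when the minimizer equals $1$ or $\LL$ is dense, $\pi^{\st,\theta}$ exists and is the Yaglom limit of this BPRE. Such limits were obtained in \cite{GKV,ABKV} for general environments under additional moment conditions.

\section{Relative proportions of contaminated cells}\label{sec:main}

The conclusions of the theorems in this section hold $\Prob^*$-a.s. Convergence of $F(n,\st)=(F_k(n,\st))_{k\ge1}$ to a law is meant in total variation. We say that $F(n,\st)$ has \emph{tail index} $\theta$ if $\sum_kk^sF_k(n,\st)$ stays bounded for every $s<\theta$ and tends to infinity for every $s\in(\theta,1]$. This implies tightness. The following condition is void unless all means of the alphabet are equal:
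\begin{equation}\tag{$L_\st$}
\text{if the $m_i$, $i\in\cI_\st$, have a common value less than $1$, then }\E X_i\log^+X_i<\infty\text{ for }i\in\cI_\st .
\end{equation}

We first characterize when contaminated cells become heavily infected. For strict inequality, the ``if'' part was proved in probability in \cite[Theorems 6(b) and 7(a)]{AG}.

\begin{Theorem}\label{T:zero}
$F_k(n,\sA)\to0$ for all $k$ iff $a'(0)\ge0$, and $F_k(n,\sB)\to0$ for all $k$ iff $\mu_{0,\sB}\mu_{1,\sB}\ge1$.
\end{Theorem}

The next result concerns the $\sA$-cells in the complementary range. If $\cI_\sA$ has three letters, then $\LL_\sA$ is dense for Lebesgue almost all values of the means.

\begin{Theorem}\label{T:A}
Suppose $a'(0)<0$ and $(L_\sA)$.
\begin{enumerate}[(a)]
\item $F(n,\sA)$ has tail index $\alpha$.
\item If $\alpha=1$ or $\LL_\sA$ is dense, then $F(n,\sA)\to\pi^{\sA,\alpha}$.
\end{enumerate}
\end{Theorem}

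Which type prevails depends on the sign of $b(\alpha\wedge\beta)-\rho_\sA$. Indeed, unless $a$ is constant, $\bar a>\rho_\sA$ on $(\alpha,1]$. Hence \eqref{rho} shows that $\rho>\rho_\sA$ iff $b(\alpha\wedge\beta)>\rho_\sA$. This is the case whenever $a'(0)>0$ or $\mu_{0,\sB}\mu_{1,\sB}\ge1$, and so under the hypotheses of both main theorems of \cite{AG}.

\begin{Theorem}\label{T:B}
Suppose $\rho>\rho_\sA$. Then $N_n(\sA)/N_n\to0$ exponentially fast, and the following hold.
\begin{enumerate}[(a)]
\item If $\mu_{0,\sB}\mu_{1,\sB}<1$ and $\mu_{0,\sB}\ne\mu_{1,\sB}$, then $F(n,\sB)$ has tail index $\sigma$.
\item Let $\beta=1$. If $\mu_{0,\sB}\ne\mu_{1,\sB}$, then
\[
F(n,\sB)\to\pi^{\sB,1}\quad\text{iff}\quad\mu_\sB\ge\bar a(1).
\]
If $\mu_{0,\sB}=\mu_{1,\sB}$, this condition remains necessary, and $\mu_\sB>\bar a(1)$ together with $(L_\sB)$ is sufficient.
\item If $\rho>\rho_\sB$, $\sigma<s_c$ and $\LL_\sA$ is dense, then $F(n,\sB)\to\pi^{\sB,\sigma}$.
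\end{enumerate}
\end{Theorem}

Part (b) sharpens \cite[Theorem 7(c)]{AG}, which gives convergence in probability when $a'(0)>0$, $b'(1)<0$, $\mu_\sB>a(1)$ and the $\sB$-offspring has finite variance. The threshold $\bar a(1)$ can be much smaller than $a(1)$. For $p_{\sA\sA}=10^{-4}=1-p_{\sA\sB}$, $\mu_{i,\sA}(\sA\sA)=10^4$ and $\mu_{0,\sA}(\sA\sB)=1$, one has $a(1)>2.99$ but $\bar a(1)\le a(1/2)^2<1.05$. In part (c), the $\sA$-cells select a quasi-stationary law with a heavier tail than the $\sB$-cells would produce on their own.

For the opposite sign, the two types coexist.

\begin{Theorem}\label{T:coex}
Suppose $b(\alpha\wedge\beta)<\rho_\sA$ and $(L_\sA)$. Then $N_n(\sA)/N_n$ is eventually bounded away from $0$ and $1$, and $F(n,\sB)$ is tight. If $\alpha=1$ or $\LL_\sA$ is dense, then, with $\psi=\sum_{j\ge0}\rho_\sA^{-j-1}M_\sB^jM_\sC\phi^{\sA,\alpha}$,
\[
\frac{N_n(\sA)}{N_n}\to\frac1{1+\psi(1)}\qquad\text{and}\qquad\sum_kF_k(n,\sB)(1-x)^k\to1-\frac{\psi(x)}{\psi(1)}\quad(0<x\le1).
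\]
\end{Theorem}

One might expect the proportions to converge for all parameters. This is false. In a large cell, $\log Z_v$ changes by almost exactly $\ell$ modulo $\LL$ in each generation. If $\LL$ is discrete and $\ell\notin\LL$, the parasite numbers therefore carry a rotating phase, and the next theorem shows that it need not average out.

\begin{Theorem}\label{T:osc}
Suppose that $\E X_i^2<\infty$ for $i\in\cI_\st$ and that one of the following holds:
\begin{enumerate}[(a)]
\item $\st=\sA$, $0<\alpha<1$, and $\LL_\sA=d\Z$ for some $d>0$ with $\ell\notin d\Z$;
\item $\st=\sB$, $0<\beta<1$, and $\bar a(\beta)<b(\beta)$.
\end{enumerate}
Then there is a $k$ for which $F_k(n,\st)$ does not converge. Nor do all $F_k(n,\st)$ converge in $\Prob^*$-probability, even to random limits.
\end{Theorem}

No arithmetic condition appears in (b), because it is automatic for two letters: their logarithmic means have opposite signs, so $0<|\ell|<d$. Starting from a $\sB$-cell, we obtain the model of \cite{Ban}. His domain $D_4$ consists of case (c) below and the boundary curves of (a) and (b).

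\begin{Corollary}
Let $\mu_\sB>1$. Under $\Prob_{1,\sB}$, almost surely on the event that the parasites survive:
\begin{enumerate}[(a)]
\item if $\mu_{0,\sB}\mu_{1,\sB}\ge1$, then $F_k(n,\sB)\to0$ for all $k$;
\item if $\mu_{0,\sB}\mu_{1,\sB}<1$, $\sum_i\mu_{i,\sB}\log\mu_{i,\sB}\le0$ and $(L_\sB)$ holds, then $F(n,\sB)\to\pi^{\sB,1}$;
\item if $\mu_{0,\sB}\mu_{1,\sB}<1$ and $\sum_i\mu_{i,\sB}\log\mu_{i,\sB}>0$, then $F(n,\sB)$ has tail index $\beta$, and it does not converge if the offspring variances are finite.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The two-type picture is not complete. We do not decide prevalence when $\rho=\rho_\sA\le b(\alpha\wedge\beta)$, which forces $b(\alpha\wedge\beta)=\rho_\sA$ or a constant $a$. In the cases of Theorems \ref{T:A}--\ref{T:coex} covered neither by a convergence statement nor by Theorem \ref{T:osc}, we obtain at most tightness and the tail index. The main such case is $\rho>\max(\rho_\sA,\rho_\sB)$ with $\sigma\ge s_c$. We also do not know whether $(L_\st)$ can be dropped.
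\end{Remark}

\section{Proofs}\label{sec:proofs}

The first lemma connects the cell population with the deterministic results.

\begin{Lemma}\label{L:reg}
$\Prob^*$-a.s., $(\Phi_n^\sA)$ is $\alpha$-regular if $p_{\sA\sA}>0$, and $(\Phi_n^\sB)$ is $\sigma$-regular if $\rho>\rho_\sA$. In all cases there is $\eps>0$ such that $\E(\Phi^\sB_{n+r}(x)|\cF_n)\sim\Phi^\sB_{n+r}(x)$ for each $x$, uniformly in $0\le r\le\eps n$.
\end{Lemma}

\begin{proof}
(R1) is Theorem \ref{T:growth}. Given $\cF_n$, the variable $\Phi_{n+r}^\st(x)$ is a sum of $N$ independent terms in $[0,2^r]$, where $N=N_n(\sA)$ for $\st=\sA$ and $N=N_n$ for $\st=\sB$. By Chebyshev and Borel--Cantelli, for each rational $x$, all large $n$ and all $r\le n$, it differs from its conditional mean by at most $n^22^r\sqrt N$. For $r\le\eps n$ and small $\eps$, Theorem \ref{T:growth} shows that this is negligible against $\Phi^\st_{n+r}(x)\ge xN_{n+r}(\st)$. If $\rho>\rho_\sA$, the same holds for the sum over $j$ in \eqref{mean}, which is at most $2^rN_n(\sA)$. Finally, \eqref{conc} extends the equivalences to all $x$.
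\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Both conditions read $g'(0)\ge0$. If $\st=\sA$ and $p_{\sA\sA}=0$, the assertion is that a surviving supercritical Galton--Watson process tends to infinity. We exclude this case.

Suppose $F_k(n,\st)\to0$ for all $k$. Then $\Phi_n^\st(x)\sim N_n(\st)$ for all $x$, so Lemma \ref{L:reg} gives $\liminf N_{n+1}(\st)/N_n(\st)\ge g(0)$. By Theorem \ref{T:growth}, $\rho_\sA=a(0)$ if $\st=\sA$, and $\rho=2$ if $\st=\sB$. Hence $g'(0)\ge0$.

Conversely, let $g'(0)=0$. Then $(\Phi_n^\st)$ is $0$-regular, and \eqref{ratio} with $r=1$ and $\kappa=\max m_i\ge1$ gives $\liminf N_{n+1}(\st)/N_n(\st)\ge g(0)$. By (R2),
\[
\sum_ip_i\sum_kF_k(n,\st)\,\Prob(X_i=0)^k=g(0)-\frac{M\Phi_n^\st(1)}{N_n(\st)}\to0 .
\]
Some $X_i$ vanishes with positive probability, since either some $m_i<1$, or all $m_i=1$ and (SA1) applies. Thus $F_k(n,\st)\to0$.

If $g'(0)>0$, then $g(0)^{-n}N_n(\st)$ has a positive limit $\Prob^*$-a.s.\ by \cite[Theorems 2 and 3]{AG}. (If the letter $X^{(0)}(\sA,\sA\sB)$ was deleted, first move the mass $p_{\sA\sB}$ to $p_{\sB\sB}$, which does not affect the contaminated $\sA$-cells.) Moreover, $\sum_ng(0)^{-n}\E\#\{v\in\G_n^*(\st):Z_v=k\}$ is an expected number of visits to one state. For $\st=\sA$ it is the state $k$ of the BPRE, and for $\st=\sB$ the state $(\sB,k)$ of the chain $(T_v,Z_v)$ along a uniformly chosen cell line. This state is transient: either $0$ is accessible from it, or the parasite number never decreases and can increase. So the series is finite, and $F_k(n,\st)\to0$ a.s.
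\end{proof}

When all means coincide, the exchange of patterns gives only one inequality. The next lemma supplies the other.

\begin{Lemma}\label{L:equal}
Let $m_i=m<1$ for all $i\in\cI_\st$ and assume $(L_\st)$. If $\st=\sB$, assume also $\mu_\sB>\bar a(1)$. Then $\limsup\Phi^\st_{n+1}(x)/\Phi^\st_n(x)\le\Lambda=g(1)$ for all $x$, $\Prob^*$-a.s.
\end{Lemma}

\begin{proof}
Omit the index $\st$. First, $\liminf\Lambda^{-n}\cZ_n>0$ $\Prob^*$-a.s. For $\st=\sB$, apply the Kesten--Stigum theorem to the progeny of one $\sB$-parasite and use L\'evy's law. For $\st=\sA$ this is \cite[Theorem 2.5]{AG2}, which states it under the conditions $\E\cZ_1\log\cZ_1<\infty$ and $\sum_ip_im_i\log(m_i/\Lambda)<0$.

Fix $\delta>0$ and $j$. In generations $n\ge j$, discard every batch of more than $e^{\delta n/2}$ offspring that one parasite sends into one daughter. If $\st=\sB$, also discard the parasites of founders born after generation $j$. The progeny of discarded parasites is discarded too. Mark the remaining numbers by a tilde. Then $\Lambda^{-n}(\cZ_n-\tilde\cZ_n)$, $n\ge j$, is a nonnegative submartingale, conditionally on $\cH$ if $\st=\sB$. Its mean is at most
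\[
C\sum_{n\ge j}\sum_i\E(X_i;X_i>e^{\delta n/2})+\sum_{n>j}\Lambda^{-n}I_n(1).
\]
Here the second sum is present only for $\st=\sB$, in which case $C$ is $\cH$-measurable. Both sums tend to $0$ as $j\to\infty$, by $(L_\st)$ and \eqref{Dup}. By Doob's inequality, the supremum of the submartingale tends to $0$ in probability.

The sums $U_n=\sum_{v\in\G_n^*(\st)}\tilde Z_v^2$ satisfy $\E(U_{n+1}|\text{past})\le m\Lambda U_n+\Lambda e^{\delta n/2}\tilde\cZ_n$. Hence $U_n\le\Lambda^ne^{\delta n/2+o(n)}$ a.s. Since $x\tilde\cZ_n-x^2U_n\le\Phi_n(x)\le x\cZ_n$, it follows that $\Phi_n(x)\sim x\cZ_n$ uniformly in $x\le e^{-\delta n}$, for every $\delta>0$.

Now let $l=\lfloor\eps n/3\rfloor$. As $h_w\le m^{|w|}$, (R2) gives $\Phi_{n+r}(x)\sim\cZ_{n-l}\,M^{l+r}\id(x)$ for $r=0,1$. It remains to use $M^{l+1}\id\le\Lambda M^l\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A} and of Theorem \ref{T:B}(a),(b)]
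The prevalence of $\sB$-cells follows from Theorem \ref{T:growth}. Put $\theta=\alpha$ for $\st=\sA$ and $\theta=\sigma$ for $\st=\sB$. If $\beta=1$, then $\sigma=1$ iff $\mu_\sB\ge\bar a(1)$.

By Lemmas \ref{L:reg} and \ref{L:equal} and Proposition \ref{P:ratio}, $(\Phi_n^\st)$ is $\theta$-regular and satisfies $(E_d)$, with $d=0$ wherever convergence is claimed. Proposition \ref{P:limit}(b) gives this convergence. By \eqref{tail},
\[
\sum_{k\ge K}F_k(n,\st)\le2\Phi_n^\st(1/K)/N_n(\st)\le CK^{-s}\qquad(s<\theta),
\]
so the moments of order less than $\theta$ are bounded. For $\theta<s\le1$, $(E_d)$ with $r=0$ and $x=1$ gives $\liminf\sum_kk^sF_k(n,\st)\ge e^{-d}\xi^{\theta-s}$ for every $\xi$, so the limit is infinite.

Finally, if $F(n,\sB)\to\pi^{\sB,1}$, then (R2) gives $N_{n+1}(\sB)/N_n(\sB)\to M_\sB\phi^{\sB,1}(1)=\mu_\sB$. Hence $\rho=\mu_\sB$ and $\sigma=1$.
\end{proof}

For Theorems \ref{T:B}(c) and \ref{T:osc} we need concentration over longer periods. Let $1<p\le2$ and $ps\le1$. Suppose that $\E_{z,\st'}\Phi_r^\st(x)\le\eta_rz^s$ for all $z,r$ and all types $\st'$ that can occur. The increments of $Y_j=\E(\Phi_n^\st(x)|\cF_j)$ are sums of conditionally independent centered terms, one for each cell $v$ of generation $j$. By Jensen's inequality, the term of $v$ has conditional $p$th absolute moment at most $C\eta_{n-j-1}^pZ_v^{ps}$. The von Bahr--Esseen inequality \cite{vBE} thus gives
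\begin{equation}\label{Lp}
\|Y_{j+1}-Y_j\|_p\le C\eta_{n-j-1}\Big(\E\sum_{|v|=j}Z_v^{ps}\Big)^{1/p},
\end{equation}
where only $\sA$-cells are counted if $\st=\sA$.

\begin{proof}[Proof of Theorem \ref{T:B}(c)]
Here $\alpha<\sigma<\beta$, $a(\sigma)=b(\sigma)=\rho$ and $H_\sA(\sigma)>0$. For $p>1$ close to $1$, therefore, $p\sigma\le1$ and $\max(a(p\sigma),b(p\sigma))<\rho^p$. Apply \eqref{Lp} with $s=\sigma$ and $\eta_r=C(r+1)\rho^r$. For any fixed $\eps>0$, $r\in\Z$ and $j=\lfloor\eps n\rfloor$, we obtain $\|\Phi^\sB_{n+r}(x)-\E(\Phi^\sB_{n+r}(x)|\cF_j)\|_p\le C\rho^ne^{-cn}$. By Borel--Cantelli, Theorem \ref{T:growth} and \eqref{conc}, $\Prob^*$-a.s.,
\begin{equation}\label{early}
\Phi^\sB_{n+r}(x)\sim\E(\Phi^\sB_{n+r}(x)|\cF_j)\quad\text{for all $r$ and }x.
\end{equation}
Put $\Theta_{i,k}=M_\sB^kM_\sC M_\sA^{i-j}\Phi_j^\sA$. By \eqref{mean}, the conditional mean for $r=0$ is $M_\sB^{n-j}\Phi_j^\sB$ plus the sum of the $\Theta_{i,k}$ with $i\ge j$ and $i+k=n-1$. By \eqref{Mup} with exponent $\beta$, the first term and those with $i\le2\eps n$ are at most $\rho_\sB^nC^{\eps n}$, with $C$ independent of $\eps$. With exponent $\alpha$, those with $k\le\eps n$ are at most $2^{\eps n}\rho_\sA^ne^{o(n)}$. For small $\eps$, all of these are negligible.

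For the remaining terms, let $l=\lfloor\eps'n\rfloor$ with $0<\eps'<\eps/2$, and write
\[
\Theta_{i,k}(x)=\sum_Vp_V\,M_\sA^l\Psi(h_V(x)),\qquad\Psi(y)=M_\sA^{i-j-l}\Phi_j^\sA(y)\le\rho^{i-l}e^{o(n)}y^\sigma .
\]
Here $V$ consists of a letter of $\cI_\sC$ followed by $k$ letters of $\cI_\sB$. Let $C_1$ be the constant of Lemma \ref{L:exchange} for $\cI_\sA$. If $\eps'$ is small, the words with $m_V>e^{-C_1l}$ satisfy
\[
\sum p_Vm_V^\sigma\le e^{C_1l}\sum p_Vm_V^\beta\le Ce^{C_1l}\rho_\sB^k\le\rho^ke^{-cn},
\]
so they contribute at most $\rho^ne^{-cn}$. For the other words, apply Lemma \ref{L:exchange} with $\cI_\sA$ and $\theta=\sigma$ at the point $h_V(x)$, and use $h_V(\xi x)\ge\xi h_V(x)$. This gives
\[
\rho^{-r}\Theta_{i+r,k}(\xi x)\ge(1-\delta)\chi\big(\Theta_{i,k}(x)-\rho^ne^{-cn}\big).
\]
Sum over $i$ and use \eqref{early}. Then $(\Phi_n^\sB)$ satisfies \eqref{ratio} with $\theta=\sigma$ for every $\kappa$ provided by $\cI_\sA$. Since $\LL_\sA$ is dense, $(E_0)$ holds. Lemma \ref{L:reg} and Proposition \ref{P:limit}(b), now for $\cI_\sB$, complete the proof.
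\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coex}]
The hypothesis implies $\alpha>0$, $\rho=\rho_\sA$, and $b(s)e^\delta<\rho$ for some $s\in(0,\alpha)$ and $\delta>0$. With $l=\lfloor\eps n/3\rfloor$, Lemma \ref{L:reg} and \eqref{mean} give
\[
\Phi_n^\sB(x)\sim M_\sB^l\Phi^\sB_{n-l}(x)+\sum_{j<l}M_\sB^jM_\sC M_\sA^{l-1-j}\Phi^\sA_{n-l}(x).
\]
By \eqref{Dup}, the first term is at most $b(s)^l\rho^{n-l}e^{o(n)}=o(N_n(\sA))$. By \eqref{tail}, \eqref{Mup} and \eqref{twosided}, the $j$th term is at most $Cx^s(b(s)e^\delta/\rho)^jN_n(\sA)$. Hence $\limsup\Phi_n^\sB(x)/N_n(\sA)\le Cx^s$. For fixed $j$, the $j$th term is asymptotic to $M_\sB^jM_\sC\Phi^\sA_{n-1-j}(x)$ by (R2). The term $j=0$ shows that $\liminf N_n(\sB)/N_n(\sA)>0$, and the first two assertions follow. If $\alpha=1$ or $\LL_\sA$ is dense, the $j$th term divided by $N_n(\sA)$ tends to $\rho^{-j-1}M_\sB^jM_\sC\phi^{\sA,\alpha}(x)$. Dominated convergence gives $\Phi_n^\sB/N_n(\sA)\to\psi$.
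\end{proof}

We turn to Theorem \ref{T:osc}. Let $\theta\in(0,1)$ be the minimizer of $g$ and $\Lambda=g(\theta)>1$. In both cases $\LL=d\Z$ with $d>0$ and $\ell\notin d\Z$. Under $Q=Q_\theta$, the walk $S_k=\log m_{W|k}$ is centered, has bounded steps and has span $d$. For $y,y'\ge0$ put
\[
P_n(y,y')=Q\big(y+\min_{k\le n}S_k\ge0,\ y+S_n=y'\big).
\]
We use the conditioned local limit theorem in the form given by \cite[Theorem 3.1]{GX}, see also \cite{VW}. There are a constant $C_0>0$ and functions $V,\check V$, both asymptotic to the identity at infinity, such that
\begin{align}
P_n(y,y')&\le C(1+y)(1+y')(n+1)^{-3/2}\quad\text{for all }n,y,y',\label{rw1}\\
P_n(y,y')&\sim C_0V(y)\check V(y')n^{-3/2}\quad\text{uniformly for bounded $y,y'$ with }y'-y\in n\ell+d\Z.\label{rw2}
\end{align}

\begin{Lemma}\label{L:mean}
Let $e_n(z,x)=\E_{z,\st}\Phi_n^\st(x)$ and $G(y)=\sum_{u\in y+d\Z}e^{-\theta u}(1-\exp(-e^u))$. Then
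\begin{gather}
e_n(z,x)\le Cz^\theta(1+\log z)(n+1)^{-3/2}\Lambda^n,\label{m1}\\
\lim_{z\to\infty,\,x\to0}\ \limsup_{n\to\infty}\left|\frac{n^{3/2}\Lambda^{-n}e_n(z,x)}{C_0(zx)^\theta\log z\,\log(1/x)}-G(\log(zx)+n\ell)\right|=0.\label{m2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $y=\log z$, $y'=\log(1/x)$, $R_k=y+S_k$, $\underline R=\min_{k\le n}R_k$, $U=R_n-y'$ and $Y=1-(1-h_W(x))^z$, where $|W|=n$. Then
\[
e_n(z,x)=\Lambda^n(zx)^\theta\,\E_Q(e^{-\theta U}Y),
\]
and $Y\le zh_W(x)\le\min(e^U,e^{\underline R})$ by \eqref{hup}. Split according to the value $u$ of $U$ and the least integer $k\ge0$ with $\underline R\ge-k$. By \eqref{rw1}, the pair $(u,k)$ contributes to the expectation at most
\[
C(1+y)(1+y')(n+1)^{-3/2}\cdot(1+k)^2(1+|u|)\,e^{-\theta u}\min(e^u,e^{-k}).
\]
As $0<\theta<1$, the last factor is summable over $u$ and $k$, uniformly in the shift of the lattice. Taking $x=1$ gives \eqref{m1}. Moreover, the event $\{|U|>L\text{ or }\underline R<-L\}$ contributes at most $\delta_L\,yy'n^{-3/2}$ for $y,y'\ge1$, where $\delta_L\to0$ as $L\to\infty$.

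Fix $L$ and a possible value $u\in[-L,L]$. By \eqref{rw2}, both $Q(\underline R\ge-L,U=u)$ and $Q(\underline R\ge L,U=u)$ equal $(1+o(1))C_0yy'n^{-3/2}$ in the iterated limit of \eqref{m2}. We may therefore restrict to $\underline R\ge L$.

The Cauchy--Schwarz inequality, applied to a binomial thinning of $X_i$, gives the classical bound $1/h_i(x)\le1/(m_ix)+C$, cf.\ \cite{Agr}. Iterating it, $1/(zh_W(x))\le e^{-U}+C\Sigma$ with $\Sigma=\sum_{k<n}e^{-R_k}$. Since $t\mapsto e^{-1/t}$ is Lipschitz on $(0,\infty)$, for large $z$ and $U\le L$,
\[
1-\exp(-e^U)-C\Sigma\le Y\le1-(1-e^U/z)^z .
\]
The right side tends to $1-\exp(-e^U)$ uniformly as $z\to\infty$. Apply \eqref{rw1} before and after time $k$, and use $\sum_k(k+1)^{-3/2}(n-k+1)^{-3/2}\le Cn^{-3/2}$. This gives $\E_Q(\Sigma;\underline R\ge L,U=u)\le Ce^{-L}yy'n^{-3/2}$. After summation over $|u|\le L$ with weights $e^{-\theta u}$, the resulting error is at most $Ce^{-(1-\theta)L}yy'n^{-3/2}$. Letting $L\to\infty$ proves \eqref{m2}.
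\end{proof}

\begin{proof}[Proof of Theorem \ref{T:osc}]
In case (b), $\sigma=\beta$ and $\rho=\Lambda>\rho_\sA$. So in both cases $(\Phi_n^\st)$ is $\theta$-regular and satisfies $(E_d)$, and $F(n,\st)$ is tight. Put
\[
\Delta_n=n^{3/2}\Lambda^{-n}\big(\Lambda^{-1}\Phi^\st_{n+1}(x)-\Phi^\st_n(x)\big),
\]
with $x$ to be chosen in Step 2.

\textsc{Step 1:} \emph{Convergence of the proportions forces $\Delta_n\to0$ in probability.} Suppose that all $F_k(n,\st)$ converge on an event $E\subset\Surv(\sA)$, almost surely or in probability. By tightness, $\Phi_n^\st/N_n(\st)$ converges on $E$ to a positive function $\phi$. By (R2), $N_{n+1}(\st)/N_n(\st)\to M\phi(1)$. By $(E_d)$, $(M\phi(1)/\Lambda)^r\ge e^{-d}$ for all $r\in\Z$, so $M\phi(1)=\Lambda$. Thus $\Phi_{n+1}^\st(x)/\Phi_n^\st(x)\to\Lambda$ on $E$.

It remains to see that the variables $n^{3/2}\Lambda^{-n}N_n(\st)$ are tight. For $\st=\sA$ this follows from \eqref{m1}. For $\st=\sB$, choose $s>\beta$ with $\bar a(s)<\Lambda$. Then \eqref{m1} and \eqref{Dup} give
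\[
\E(N_n(\sB)|\cH)\le C\sum_{j\le n}I_j(s)(n-j+1)^{-3/2}\Lambda^{n-j}=O(n^{-3/2}\Lambda^n)\quad\text{a.s.}
\]

\textsc{Step 2:} \emph{$\Delta_n$ is not asymptotically deterministic.} Fix a letter $i$ with $m_i<1$, so that $\Prob(X_i=0)>0$. Let $\mathcal S$ be the set of $z$ such that every contaminated $\st$-cell has, with positive probability, a $\st$-descendant with exactly $z$ parasites. Through the letter $i$, all parasites of a cell but one may be childless. Since also some mean exceeds $1$, the set $\mathcal S$ is unbounded. We claim that there are $z\in\mathcal S$, $x$ and $\eta>0$ such that two independent copies $\Delta_n,\Delta_n'$ under $\Prob_{z,\st}$ satisfy
\begin{equation}\label{nondeg}
\Prob(|\Delta_n-\Delta_n'|>\eta)\ge\eta\quad\text{for infinitely many }n.
\end{equation}
Choose $p>1$ close to $1$ and then $s>\theta$ close to $\theta$, so that $ps\le1$ and $g(ps)<\Lambda^p$. Under $\Prob_{z,\st}$, \eqref{m1} and \eqref{Lp} give
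\[
\|\Phi_n^\st(x)\|_p\le e_n(z,x)+C\sum_{j<n}(n-j)^{-3/2}\Lambda^{n-j}g(ps)^{j/p}\le Cn^{-3/2}\Lambda^n .
\]
Thus $(\Delta_n)$ is bounded in $L^p$. It therefore suffices to find two possible first generations on which the values of $\E_{z,\st}(\Delta_{n+1}|\cF_1)$ stay apart along a subsequence.

Consider the kind of division to which $i$ belongs. Let $X'$ be the number of offspring sent into the sister cell if she has type $\st$, and $X'=0$ otherwise. Let $m'=\E X'$, and pick $k_0$ with $\Prob(X_i=0,X'=k_0)>0$. For $u\in(0,1)$, let a fraction $u$ of the parasites obey the law of large numbers and all others produce $(0,k_0)$. For large $z$, this gives a possible first generation whose contaminated $\st$-cells hold $(y+o(1))z$ parasites, where $y$ runs through the nonzero entries of the pair $(um_i,\,um'+(1-u)k_0)$. By \eqref{m2}, on this outcome
\[
\E_{z,\st}(\Delta_{n+1}|\cF_1)=C_0\Lambda^{-1}(zx)^\theta\log z\,\log(1/x)\,\big(J_u(\log(zx)+n\ell)+o(1)\big),
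\]
where $o(1)$ refers to the iterated limit in \eqref{m2}, and
\[
J_u(t)=\sum_yy^\theta\big(G(t+\log y+\ell)-G(t+\log y)\big)
\]
is continuous and $d$-periodic. With $\zeta=\theta+2\pi\mathrm i/d$ and $0^\zeta=0$,
\[
\int_0^dJ_u(t)e^{-2\pi\mathrm it/d}\,dt=\frac{\Gamma(1-\zeta)}{\zeta}\,\big(e^{2\pi\mathrm i\ell/d}-1\big)f(u),\qquad f(u)=(um_i)^\zeta+(um'+(1-u)k_0)^\zeta .
\]
The first two factors are nonzero, and $f$ is not constant. Indeed, if $k_0>0$, then $f'$ is unbounded near $0$. If $k_0=0$, then $f(u)=u^\zeta(m_i^\zeta+m'^\zeta)$, and the bracket is nonzero because $m'=0$ or $\log(m'/m_i)\in d\Z$.

Hence $J_{u_1}(t_0)\ne J_{u_2}(t_0)$ for some $u_1,u_2,t_0$. Fix a large $z\in\mathcal S$ and a small $x$ with $\log(zx)\in t_0+d\Z$. Along a subsequence with $n\ell\to0$ modulo $d$, the outcomes belonging to $u_1$ and $u_2$ have the required property. This proves \eqref{nondeg}.

\textsc{Step 3:} \emph{Conclusion.} Let $B_j$ be the event that generation $j$ contains a $\st$-cell with exactly $z$ parasites. By tightness, $\Prob^*$-a.s.\ there is a $K$ such that all late generations contain a contaminated $\st$-cell with at most $K$ parasites. Since $z\in\mathcal S$, the conditional Borel--Cantelli lemma shows that $B_j$ occurs infinitely often, $\Prob^*$-a.s.

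On $B_j$, resample the progeny of the first such cell independently. Let $E'$ and $\Delta_n'$ refer to the resampled population, which has the original law. Conditioning on everything except this progeny and using Jensen's inequality, we get $\Prob(E\cap E'|\cF_j)\ge\Prob(E|\cF_j)^2$. By Step 1, $\Delta_n-\Delta_n'\to0$ in probability on $E\cap E'$. On the other hand, given $\cF_j$, this difference is $(n/(n-j))^{3/2}\Lambda^{-j}$ times a difference as in \eqref{nondeg}, taken at time $n-j$. Hence $\Prob(E\cap E'|\cF_j)\le1-\eta$ on $B_j$.

Thus $\Prob(E|\cF_j)\le\sqrt{1-\eta}$ for infinitely many $j$, a.s.\ on $E$. L\'evy's zero-one law gives $\Prob(E)=0$, which proves both assertions.
\end{proof}

\begin{proof}[Proof of the Corollary]
Regard the ancestor as the only founder, so that all terms involving $\sA$-cells disappear, and replace $\Surv(\sA)$ by the event that the parasites survive. Then $\sigma=\beta$ and $\rho=\rho_\sB$. Moreover $\rho_\sB>1$, since either $\beta=1$ or some $\mu_{i,\sB}\ge1$. Steps 1--3 of the proof of Theorem \ref{T:growth} and the proofs of Theorems \ref{T:zero}, \ref{T:B}(a),(b) and \ref{T:osc} now apply, with \cite[Theorem 3.1]{Ban} in place of \cite[Theorem 3]{AG}. The three cases are $\beta=0$, $\beta=1$ and $0<\beta<1$.
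\end{proof}

\section{Glossary}

\begin{tabular}{p{0.2\textwidth}p{0.72\textwidth}}
$N_n(\st)$, $\cZ_n(\st)$ & numbers of contaminated $\st$-cells and of their parasites in generation $n$\\
$F_k(n,\st)$ & proportion of these cells that hold $k$ parasites\\
$\Phi_n^\st$, $D_n(s,\st)$ & sums of $1-(1-x)^{Z_v}$ and of $Z_v^s$ over these cells\\
$I_n(s)$ & sum of $Z_v^s$ over the contaminated founders of generation $n$\\
$p_i$, $m_i$, $h_i$ & weight, mean and offspring transform of a letter\\
$M_\sA$, $M_\sB$, $M_\sC$ & mean operators of the three alphabets\\
$a$, $b$, $g$ & $\sum_ip_im_i^s$ for $\cI_\sA$, for $\cI_\sB$, and for either of them\\
$\alpha$, $\beta$; $\rho_\sA$, $\rho_\sB$ & smallest minimizers of $a$, $b$ on $[0,1]$; the minimal values\\
$\bar a$, $s_c$ & almost sure substitute for $a$; the point beyond which $\log\bar a$ is extended linearly\\
$\rho$, $\sigma$ & growth rate of $N_n(\sB)$ and its exponent, see \eqref{rho}\\
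$\ell$, $\LL$ & one of the $\log m_i$; the group generated by their differences\\
$\pi^{\st,\theta}$, $\phi^{\st,\theta}$ & quasi-stationary law with exponent $\theta$ and its transform
\end{tabular}

\end{document}
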